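# A short proof of the limit theorems for supCAR fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper gives a short proof of the main result of Donhauzer, Leonenko and Olenko on superpositions of continuous autoregressive random fields, namely the four limit scenarios for their integrals over growing windows. The spatial variable in the cumulant function is integrated out first. A single consequence of Young's convolution inequality then dominates the remaining one-dimensional integral in all four regimes. The existence theorem for these fields is also proved in a few lines. Several assumptions are removed, and two normalising constants are corrected.

**MSC:** 60G60, 60F05, 60G10.

## 1. Introduction

Superposition turns short-memory models into long-memory ones while keeping their distributions tractable. Barndorff-Nielsen [1] applied it to Ornstein–Uhlenbeck type processes, and Grahovac, Leonenko and Taqqu [8] found four different scaling limits for the integrals of the resulting supOU processes. Starting from the continuous autoregressive fields of Brockwell and Matsuda [6], Donhauzer, Leonenko and Olenko [7] constructed a spatial model of this kind, the supCAR field

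$$X(\mathbf y)=-\int_0^\infty\!\!\int_{\mathbb R^d}\frac1{2\lambda}e^{-\lambda\|\mathbf y-\mathbf u\|}\,\Lambda(d\mathbf u,d\lambda),\qquad \mathbf y\in\mathbb R^d .$$

The main result of [7] consists of four theorems on the integrals of $X$ over dilations of a convex set. Depending on the noise and on the distribution of $\lambda$, the limit is a Brownian motion, a generalised Brownian motion, a stable process with dependent increments, or a stable Lévy process. Each case has its own proof there. The second splits the noise into Gaussian and jump parts, and uses spectral asymptotics and a limit theorem for Gaussian fields. The fourth divides the domain of integration into three regions, subdivides each of them, and estimates boundary layers of the window by incomplete gamma functions.

The present paper proves all four theorems without these steps. Up to a factor, the kernel of $X$ is a dilation of a probability density. Integrating $X$ against a function $f$ therefore replaces $f$ by its convolution with that density, and Young's inequality controls the $L_p$ norms of this convolution at all scales. Only an integral over $\lambda$ remains, with an integrand bounded by explicit powers of $\lambda$. Each theorem then follows by rescaling $\lambda$ and applying dominated convergence.

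The ingredients have precedents. The closest in method is the work of Kaj, Leskelä, Norros and Schmidt [10] on Poisson random grains. It uses test functions and their local averages, which it dominates by means of the Hardy–Littlewood maximal theorem. Lemma 4.2 below is a variant of its Lemmas 2 and 3, and the inequality behind (4.6) is a variant of its Lemma 1. Power bounds for the norms of smoothed test functions are used by Breton and Dombry [4, 5] for weighted random balls. Recently, Grahovac and Mikić [9] obtained limits of the same four types for general causal mixed moving averages on the line. They also normalise kernels by their mass and use $L_p$ bounds, and they separate the Gaussian, small-jump and large-jump components. The models in these papers do not include supCAR fields. No result of these papers, or of [7], is used in the proofs below.

Section 2 fixes the notation and lists the standard facts that are needed. Section 3 proves the existence of supCAR fields and computes the cumulants of their integrals. Section 4 contains the four limit theorems. The two corrections to the constants of [7] are explained in Remarks 4.4 and 4.9.

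## 2. Preliminaries

Vectors are printed in bold. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_p$ for the norm of $L_p(\mathbb R^d)$, $|D|$ for the volume of a set $D$, and $\hat f(\mathbf w)=\int e^{i(\mathbf w,\mathbf x)}f(\mathbf x)d\mathbf x$. The letter $C$ denotes finite constants that may depend on the model and on quantities held fixed, such as the test function.

The function $\Psi(x):=e^{ix}-1-ix$ satisfies

$$|\Psi(x)|\le 2\min(|x|,x^2),\qquad |\Psi'(x)|\le 2\min(1,|x|). \tag{2.1}$$

Throughout, $\mu\in\mathbb R$, $b\ge0$, and $W$ is a Lévy measure with $\int_{|x|>1}|x|W(dx)<\infty$. The last condition follows from the hypotheses of every result of [7] considered here. The Blumenthal–Getoor index of $W$ is $\beta_{BG}:=\inf\{p\ge0:\int_{|x|\le1}|x|^pW(dx)<\infty\}$. Put

$$\mathcal K(s):=i\mu s-\frac b2s^2+\int_{\mathbb R}\Psi(sx)W(dx),\qquad \Phi(s):=bs^2+\int_{\mathbb R}\min(|sx|,|sx|^2)W(dx).$$

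Then

$$\Phi(\theta s)\le\max(|\theta|,\theta^2)\,\Phi(s),\qquad |\mathcal K(s)|\le|\mu s|+2\Phi(s). \tag{2.2}$$

Let $m$ be a $\sigma$-finite measure on $\mathbb R^d\times(0,\infty)$, and let $\Lambda$ be an independently scattered random measure with $\log Ee^{is\Lambda(D)}=m(D)\mathcal K(s)$ whenever $m(D)<\infty$.

**Theorem 2.1** ([12, Theorem 2.7 and Proposition 2.6]). *A measurable function $g$ with $\int(|\mu g|+\Phi(g))\,dm<\infty$ is $\Lambda$-integrable. For every $\Lambda$-integrable $g$,*

$$\log E\exp\Big(i\int g\,d\Lambda\Big)=\int\mathcal K(g)\,dm .$$

The criterion in [12] requires the $m$-integrability of $|\mu g+\int(\tau(gx)-gx)W(dx)|$, $bg^2$ and $\int\min(1,g^2x^2)W(dx)$, where $\tau(x)=x/\max(1,|x|)$. Each of these is at most $|\mu g|+\Phi(g)$, which gives the form stated above.

**Theorem 2.2** (Stochastic Fubini theorem, [2, Theorem 3.1 and Remark 3.2]). *Let $\mu=0$, let $\nu$ be a finite measure on $\mathbb R^d$, and let $g_{\mathbf y}$, $\mathbf y\in\mathbb R^d$, be a jointly measurable family with $\sup_{\mathbf y}\int\Phi(g_{\mathbf y})\,dm<\infty$. Then, with a measurable version of $\mathbf y\mapsto\int g_{\mathbf y}d\Lambda$, all the integrals below exist and*

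$$\int\Big(\int g_{\mathbf y}\,d\Lambda\Big)\nu(d\mathbf y)=\int\Big(\int g_{\mathbf y}\,\nu(d\mathbf y)\Big)d\Lambda\quad\text{a.s.}$$

Three textbook facts will also be used.

- *Young's inequality* [14, Chapter I, Theorem 1.3]: $\|h*f\|_p\le\|h\|_1\|f\|_p$ for $p\ge1$.
- *Approximate identities* [14, Chapter I, Theorem 1.18]: if $\rho$ is a probability density, $\rho_r(\mathbf y):=r^d\rho(r\mathbf y)$ and $f\in L_2$, then $\|\rho_r*f-f\|_2\to0$ as $r\to\infty$.
- *Potter's bound* [3, Theorem 1.5.6]: if $l$ is slowly varying at infinity and $\delta>0$, there is $x_0>0$ such that $l(y)/l(x)\le2\max((y/x)^\delta,(x/y)^\delta)$ for all $x,y\ge x_0$.

## 3. Superpositions of continuous autoregressive fields

From now on $m(d\mathbf u,d\lambda)=d\mathbf u\,\pi(d\lambda)$, where $\pi(\cdot)$ is a probability measure on $(0,\infty)$. Put

$$\kappa:=\frac12\int_{\mathbb R^d}e^{-\|\mathbf y\|}d\mathbf y=\frac{\pi^{d/2}\Gamma(d)}{\Gamma(d/2)},\qquad \rho(\mathbf y):=\frac{e^{-\|\mathbf y\|}}{2\kappa}.$$

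Then $\rho$ is a probability density, and the supCAR field is

$$X(\mathbf y):=\int_0^\infty\!\!\int_{\mathbb R^d} g_\lambda(\mathbf y-\mathbf u)\,\Lambda(d\mathbf u,d\lambda),\qquad g_\lambda(\mathbf y):=-\frac{e^{-\lambda\|\mathbf y\|}}{2\lambda}=-\frac{\kappa}{\lambda^{d+1}}\,\rho_\lambda(\mathbf y). \tag{3.1}$$

**Theorem 3.1.** *The field (3.1) is well defined if*

$$\int_0^\infty\Big(\frac{|\mu|}{2\lambda}+\Phi\Big(\frac1{2\lambda}\Big)\Big)\frac{\pi(d\lambda)}{\lambda^d}<\infty. \tag{3.2}$$

*This condition holds in each of the following cases:*

*(i) $\int_0^\infty\lambda^{-d-2}\pi(d\lambda)<\infty$;*

*(ii) $b=0$, $\int_0^\infty\lambda^{-d-1}\pi(d\lambda)<\infty$, and*

$$\int_0^{1/2}\Big(\frac1{\lambda^{d+2}}\int_{|x|\le2\lambda}x^2W(dx)+\frac1{\lambda^{d+1}}\int_{2\lambda<|x|\le1}|x|W(dx)\Big)\pi(d\lambda)<\infty .$$

**Remark 3.2.** The existence theorem in [7, Section 3] assumes that the integrals in (i) or (ii) are finite with additional logarithmic weights. It is therefore contained in Theorem 3.1.

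*Proof.* By (2.2) with $\theta=-e^{-\lambda\|\mathbf y\|}$,

$$|\mu g_\lambda(\mathbf y)|+\Phi(g_\lambda(\mathbf y))\le e^{-\lambda\|\mathbf y\|}\Big(\frac{|\mu|}{2\lambda}+\Phi\Big(\frac1{2\lambda}\Big)\Big).$$

The exponential has integral $2\kappa\lambda^{-d}$, so the first claim follows from Theorem 2.1.

The integrand in (3.2) is bounded for $\lambda\ge1/2$. For $\lambda<1/2$,

$$\Phi\Big(\frac1{2\lambda}\Big)=\frac1{4\lambda^2}\Big(b+\int_{|x|\le2\lambda}x^2W(dx)\Big)+\frac1{2\lambda}\int_{|x|>2\lambda}|x|W(dx)\le\frac{\Phi(1)}{4\lambda^2}.$$

The inequality settles case (i). The equality, together with $\int_{|x|>1}|x|W(dx)<\infty$, settles case (ii). ∎

Fix a bounded Borel function $f:\mathbb R^d\to\mathbb R$ with bounded support. Put $f_r:=\rho_r*f$, $f_\infty:=f$, and

$$J(a,r):=\int_{\mathbb R^d}\mathcal K\big(-\kappa a f_r(\mathbf u)\big)d\mathbf u,\qquad a>0,\quad 0<r\le\infty .$$

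The next result expresses the cumulants of the integrated field through $J$.

**Proposition 3.3.** *Let $\mu=0$ and let (3.2) hold. Then, for all $T,A>0$,*

$$Q_T(A):=\log E\exp\Big(\frac iA\int_{\mathbb R^d}f(\mathbf y/T)X(\mathbf y)d\mathbf y\Big)=T^d\int_0^\infty J\Big(\frac1{A\lambda^{d+1}},\,T\lambda\Big)\pi(d\lambda). \tag{3.3}$$

*Proof.* Apply Theorem 2.2 to the functions $f(\mathbf y/T)g_\lambda(\mathbf y-\mathbf u)$, taking for $\nu$ the Lebesgue measure on a ball that contains the support of $f(\cdot/T)$. Its hypothesis holds by (2.2) and the preceding proof. By (3.1),

$$\int_{\mathbb R^d}f(\mathbf y/T)\,g_\lambda(\mathbf y-\mathbf u)\,d\mathbf y=-\frac{\kappa}{\lambda^{d+1}}\,f_{T\lambda}(\mathbf u/T). \tag{3.4}$$

Now use the cumulant formula of Theorem 2.1 and replace $\mathbf u$ by $T\mathbf u$. ∎

## 4. Limit theorems for supCAR fields

As in [7, Section 4], the noise is now centred and has finite variance:

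$$\mu=0,\qquad \sigma^2:=b+\int_{\mathbb R}x^2W(dx)<\infty .$$

In the three long-range dependent regimes, the mixing measure has the form

$$\pi(d\lambda)=l(1/\lambda)\lambda^{\alpha-1}d\lambda,\qquad \alpha>d+1, \tag{4.1}$$

where $l$ is positive and slowly varying at infinity.

Let $\Delta\subset\mathbb R^d$ be a bounded convex set with the origin in its interior. Put $\Delta(T):=T\Delta$ and $X^*(T):=\int_{\Delta(T)}X(\mathbf y)d\mathbf y$. The symbol $\xrightarrow{fdd}$ denotes convergence of the finite-dimensional distributions in $t\in[0,1]$ as $T\to\infty$.

Fix $0=t_0\le t_1\le\dots\le t_k\le1$ and $s_1,\dots,s_k\in\mathbb R$, and take

$$f:=\sum_{j=1}^ks_j\mathbb 1_{\Delta(t_j^{1/d})} .$$

Then $Q_T(A)$ is the joint cumulant function of the variables $X^*(t_j^{1/d}T)/A$ at the point $(s_1,\dots,s_k)$. By Lévy's continuity theorem, it suffices to find its limit.

The sets $\Delta(t_j^{1/d})$ are nested, and $f=s_j+\dots+s_k$ on the shell $\Delta(t_j^{1/d})\setminus\Delta(t_{j-1}^{1/d})$, which has volume $|\Delta|(t_j-t_{j-1})$. Hence, for any Lévy process $Z$ with $\log Ee^{isZ(1)}=\psi(s)$,

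$$\int_{\mathbb R^d}\psi(f(\mathbf u))d\mathbf u=|\Delta|\sum_{j=1}^k(t_j-t_{j-1})\psi(s_j+\dots+s_k)=|\Delta|\log E\exp\Big(i\sum_{j=1}^ks_jZ(t_j)\Big). \tag{4.2}$$

Call an exponent $p\in(1,2]$ *admissible* if

$$\Phi(s)\le C|s|^p\quad\text{for all } s\in\mathbb R. \tag{4.3}$$

The exponent $2$ is always admissible, because $\Phi(s)\le\sigma^2s^2$. If $p$ is admissible and $\int\lambda^{-d-p}\pi(d\lambda)<\infty$, then (3.2) holds, so the field exists and (3.3) applies. Under (4.1), this integral is finite whenever $\alpha>d+p$.

The following lemma contains all the spatial estimates that are needed.

**Lemma 4.1.** *Let $p$ be admissible. Uniformly in $a,r>0$,*

$$\|f_r\|_p^p\le C\min(1,r^{d(p-1)}), \tag{4.4}$$

$$|J(a,r)|\le Ca^p\min(1,r^{d(p-1)}), \tag{4.5}$$

$$|J(a,r)-J(a,\infty)|\le Ca^2\|f_r-f\|_2 . \tag{4.6}$$

*Moreover, $\|f_r-f\|_2\to0$ as $r\to\infty$.*

*Proof.* Young's inequality gives both $\|f_r\|_p\le\|f\|_p$ and $\|f_r\|_p\le\|f\|_1\|\rho_r\|_p$. Since $\|\rho_r\|_p^p=r^{d(p-1)}\|\rho\|_p^p$, this proves (4.4). Then (4.5) follows from $|\mathcal K(s)|\le2\Phi(s)\le C|s|^p$.

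As $\mathcal K'(0)=0$ and $|\mathcal K''|\le\sigma^2$, one has $|\mathcal K(s)-\mathcal K(s')|\le\sigma^2|s-s'|(|s|+|s'|)$. The Cauchy–Schwarz inequality and $\|f_r\|_2\le\|f\|_2$ now give (4.6). The last claim is the approximate identity property. ∎

The second lemma is the dominated convergence theorem adapted to (4.1).

**Lemma 4.2.** *Assume (4.1), and let $R=R_T\to\infty$. Let measurable functions $F_T$ converge pointwise on $(0,\infty)$ to $F$, and suppose that $|F_T(z)|\le C\min(z^{-\alpha_1},z^{-\alpha_2})$ for all $T$ and $z$, where $\alpha_1<\alpha<\alpha_2$. Then*

$$\frac{R^\alpha}{l(R)}\int_0^\infty F_T(R\lambda)\,\pi(d\lambda)\to\int_0^\infty F(z)z^{\alpha-1}dz .$$

*Proof.* Take $0<\delta<\min(\alpha-\alpha_1,\alpha_2-\alpha)$ and the corresponding $x_0$ from Potter's bound. Since $\pi(\cdot)$ is finite, the range $\lambda>1/x_0$ contributes at most $CR^{\alpha-\alpha_2}/l(R)$, which tends to $0$. The rest equals

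$$\int_0^{R/x_0}F_T(z)\,\frac{l(R/z)}{l(R)}\,z^{\alpha-1}dz .$$

The integrand tends to $F(z)z^{\alpha-1}$. For $R\ge x_0$ it is dominated by the integrable function $C\min(z^{-\alpha_1},z^{-\alpha_2})\max(z^\delta,z^{-\delta})z^{\alpha-1}$. ∎

We begin with short-range dependence, where $\lambda$ is not rescaled.

**Theorem 4.3.** *Let $\sigma^2>0$ and $M:=\int_0^\infty\lambda^{-2d-2}\pi(d\lambda)<\infty$. Then*

$$\frac{X^*(t^{1/d}T)}{\sqrt{c_B}\,T^{d/2}}\xrightarrow{fdd}B(t),\qquad c_B:=\sigma^2\kappa^2|\Delta|M,$$

*where $B$ is a standard Brownian motion.*

**Remark 4.4.** In [7] this result is stated for $b>0$, with the negative number $c_5\mathcal K''(0)=-2c_B$ under the root. That constant comes from a Taylor expansion written with $-\mathcal K''(0)s^2$ in place of $\mathcal K''(0)s^2/2$.

*Proof.* Condition (i) of Theorem 3.1 holds. With $a:=T^{-d/2}\lambda^{-d-1}$, formula (3.3) reads

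$$Q_T(T^{d/2})=\int_0^\infty\frac{J(a,T\lambda)}{a^2}\,\frac{\pi(d\lambda)}{\lambda^{2d+2}} .$$

The ratio $J(a,T\lambda)/a^2$ is bounded, by (4.5) with $p=2$. For fixed $\lambda$ it differs from $J(a,\infty)/a^2$ by $o(1)$, by (4.6). The latter ratio tends to $-\sigma^2\kappa^2\|f\|_2^2/2$, because $a\to0$ and $\mathcal K(s)=-\sigma^2s^2/2+o(s^2)$ as $s\to0$. By dominated convergence, $Q_T(T^{d/2})\to-\sigma^2\kappa^2M\|f\|_2^2/2$. By (4.2), this is the joint cumulant function of $\sqrt{c_B}\,B$. ∎

The next two regimes are cases of one statement, in which $\lambda$ is of order $1/T$.

**Proposition 4.5.** *Assume (4.1). Let $\beta$ be admissible, let $d+\beta<\alpha<\beta(d+1)$, and suppose that $a^{-\beta}\mathcal K(as)\to\psi(s)$ for every $s$ as $a\to\infty$. Then, for $A_T:=T^{d+1-(\alpha-d)/\beta}\,l(T)^{1/\beta}$,*

$$Q_T(A_T)\to\int_0^\infty\!\!\int_{\mathbb R^d}\psi\big(-\kappa z^{-d-1}f_z(\mathbf u)\big)\,d\mathbf u\;z^{\alpha-1}dz . \tag{4.7}$$

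*Proof.* Formula (3.3) applies, since $\alpha>d+\beta$. Put $a_T:=T^{d+1}/A_T$, so that $a_T^\beta=T^{\alpha-d}/l(T)\to\infty$. Then

$$Q_T(A_T)=\frac{T^\alpha}{l(T)}\int_0^\infty F_T(T\lambda)\,\pi(d\lambda),\qquad F_T(z):=a_T^{-\beta}J(a_Tz^{-d-1},z).$$

By (4.5), $|F_T(z)|\le C\min(z^{-d-\beta},z^{-\beta(d+1)})$. For fixed $z$, $F_T(z)$ tends to the inner integral in (4.7), by dominated convergence with the majorant $C|f_z|^\beta$. Apply Lemma 4.2 with $R=T$. ∎

When the noise has a Gaussian component, the limit is the generalised Brownian motion

$$G(t):=\int_{\mathbb R^d}'\|\mathbf w\|^{\frac{\alpha-2d-2}2}\int_{\Delta(t^{1/d})}e^{i(\mathbf w,\mathbf x)}d\mathbf x\;B(d\mathbf w).$$

This is a Wiener–Itô integral with respect to a Hermitian Gaussian white noise with $E|B(d\mathbf w)|^2=d\mathbf w$. Thus $\sum_js_jG(t_j)$ is a centred Gaussian variable with variance $\int|\hat f(\mathbf w)|^2\|\mathbf w\|^{\alpha-2d-2}d\mathbf w$.

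**Theorem 4.6.** *Let $b>0$ and let (4.1) hold with $\alpha\in(d+2,2d+2)$. Then*

$$\frac{X^*(t^{1/d}T)}{\sqrt{c_G\,T^{3d+2-\alpha}\,l(T)}}\xrightarrow{fdd}G(t),\qquad c_G:=\frac{b\kappa^2}{(2\pi)^d}\int_0^\infty\frac{z^{\alpha-1}dz}{(1+z^2)^{d+1}} .$$

The constant $c_G$ coincides with $c_6$ of [7].

*Proof.* By (2.1), $a^{-2}|\Psi(asx)|\le2\min(|sx|/a,s^2x^2)$. Hence, by dominated convergence, $a^{-2}\mathcal K(as)\to-bs^2/2$ as $a\to\infty$, and Proposition 4.5 applies with $\beta=2$.

The Fourier transform of $\rho$ is $(1+\|\mathbf w\|^2)^{-(d+1)/2}$, see [14, Chapter I, Theorem 1.14]. By Plancherel's theorem, the limit in (4.7) is

$$-\frac{b\kappa^2}2\int_0^\infty\frac{\|f_z\|_2^2}{z^{2d+2}}\,z^{\alpha-1}dz=-\frac{b\kappa^2}{2(2\pi)^d}\int_{\mathbb R^d}|\hat f(\mathbf w)|^2\int_0^\infty\frac{z^{\alpha-1}dz}{(z^2+\|\mathbf w\|^2)^{d+1}}\,d\mathbf w .$$

Replacing $z$ by $\|\mathbf w\|z$ gives $-\frac{c_G}2\int|\hat f(\mathbf w)|^2\|\mathbf w\|^{\alpha-2d-2}d\mathbf w$, which is the joint cumulant function of $\sqrt{c_G}\,G$. ∎

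The two remaining limits are stable. For $\gamma\in(1,2)$ and $c',c''\ge0$, put

$$\psi_\gamma(s;c',c''):=\int_0^\infty\big(c'\Psi(sv)+c''\Psi(-sv)\big)\gamma v^{-\gamma-1}dv . \tag{4.8}$$

This is the cumulant function of a centred $\gamma$-stable law. By [13, Lemma 14.11], it equals $-|s|^\gamma\omega(s;\gamma,c',c'')$, where, in the notation of [7],

$$\omega(s;\gamma,c',c'')=\frac{\Gamma(2-\gamma)}{1-\gamma}\Big((c'+c'')\cos\frac{\pi\gamma}2-i(c'-c'')\operatorname{sign}(s)\sin\frac{\pi\gamma}2\Big).$$

**Theorem 4.7.** *Let $b=0$ and let (4.1) hold with $\alpha\in(d+1,2d+2)$. Suppose that, as $x\to0+$,*

$$W^+(x):=W([x,\infty))\sim c^+x^{-\beta},\qquad W^-(x):=W((-\infty,-x])\sim c^-x^{-\beta},$$

*where $c^\pm>0$ and $\beta=\beta_{BG}$ satisfies $\alpha/(d+1)<\beta<\min(2,\alpha-d)$. Then*

$$\frac{X^*(t^{1/d}T)}{T^{d+1-\frac{\alpha-d}\beta}\,l(T)^{1/\beta}}\xrightarrow{fdd}\int_0^\infty\!\!\int_{\mathbb R^d}\Big(-\int_{\Delta(t^{1/d})}\frac{e^{-\lambda\|\mathbf y-\mathbf u\|}}{2\lambda}d\mathbf y\Big)K(d\mathbf u,d\lambda),$$

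*where $K$ is independently scattered and $\log Ee^{isK(D)}=\psi_\beta(s;c^+,c^-)\iint_D\lambda^{\alpha-1}d\mathbf u\,d\lambda$.*

*Proof.* Here $1<\beta<2$ and $d+\beta<\alpha<\beta(d+1)$. The other two hypotheses of Proposition 4.5 are known properties of such Lévy measures, cf. [11], and one computation verifies both.

The bound $W^\pm(x)\le Cx^{-\beta}$ holds for all $x>0$: near zero by assumption, and elsewhere because $W^\pm(x)\le\sigma^2x^{-2}$. Let $h$ be absolutely continuous on bounded subintervals of $[0,\infty)$, with $h(0)=0$ and $|h'(v)|\le C\min(1,v)$. By Fubini's theorem,

$$a^{-\beta}\int_{\pm x>0}h(a|x|)\,W(dx)=\int_0^\infty h'(v)\,a^{-\beta}W^\pm(v/a)\,dv .$$

The last integrand is dominated, for all $a>0$, by the integrable function $C\min(1,v)v^{-\beta}$. So the expression is bounded in $a$, and as $a\to\infty$ it tends to

$$c^\pm\int_0^\infty h'(v)v^{-\beta}dv=c^\pm\int_0^\infty h(v)\,\beta v^{-\beta-1}dv .$$

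The choice $h(v)=\min(v,v^2)$ shows that $\beta$ is admissible. The choices $h(v)=\Psi(\pm sv)$, which are allowed by (2.1), show that $a^{-\beta}\mathcal K(as)\to\psi_\beta(s;c^+,c^-)$.

Thus (4.7) holds with $\psi=\psi_\beta(\,\cdot\,;c^+,c^-)$. By (3.4) with $T=1$, the linear combination of the limit kernels at $t_1,\dots,t_k$ with coefficients $s_1,\dots,s_k$ is $-\kappa\lambda^{-d-1}f_\lambda(\mathbf u)$. By (4.4), this function belongs to $L_\beta(\lambda^{\alpha-1}d\mathbf u\,d\lambda)$. Theorem 2.1, applied to $K$, shows that the limit process is well defined and that its joint cumulant function is the right-hand side of (4.7). ∎

The last regime involves the de Bruijn conjugate of a slowly varying function $h$. This is the asymptotically unique slowly varying function $h^\#$ with $h(x)h^\#(xh(x))\to1$ and $h^\#(x)h(xh^\#(x))\to1$ as $x\to\infty$, see [3, Theorem 1.5.13]. Following [7], we write $l^\#$ for the conjugate of $h(x)=l(x^{d/\alpha})^{-1/d}$.

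**Theorem 4.8.** *Let $b=0$, let (4.1) hold with $\alpha\in(d+1,2d+2)$, and let $\beta_{BG}<\gamma:=\alpha/(d+1)$. Then*

$$\frac{X^*(t^{1/d}T)}{c_S\,\big(Tl^\#(T)\big)^{d(d+1)/\alpha}}\xrightarrow{fdd}Z_\gamma(t),\qquad c_S:=\kappa\Big(\frac{|\Delta|}\alpha\Big)^{1/\gamma},$$

*where $Z_\gamma$ is the $\gamma$-stable Lévy process with*

$$\log Ee^{isZ_\gamma(t)}=t\,\psi_\gamma(s;c_\gamma^-,c_\gamma^+),\qquad c_\gamma^\pm:=\int_{\pm x>0}|x|^\gamma W(dx).$$

**Remark 4.9.** In [7] it is also assumed that $\beta_{BG}>0$ and that the tails of $W$ have power asymptotics at the origin. Neither assumption is needed. The constant $c_S$ is $c_7$ of [7]. The statement there has $c_7^{\gamma}$ in the denominator, whereas its proof leads to $c_7$, as here.

*Proof.* Choose $p$ with $\max(1,\beta_{BG})<p<\gamma$. Then $\int|x|^pW(dx)<\infty$, and $p$ is admissible because $\min(|x|,x^2)\le|x|^p$. As $d+p<p(d+1)<\alpha$, formula (3.3) applies.

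Put $R:=(Tl^\#(T))^{d/\alpha}$. Then $R\to\infty$, and $T/R\to\infty$ because $d<\alpha$. The definition of $l^\#$ gives $l(R)\sim l^\#(T)^d$, that is, $T^d\sim R^\alpha/l(R)$. By (3.3),

$$Q_T(R^{d+1})=T^d\int_0^\infty F_T(R\lambda)\,\pi(d\lambda),\qquad F_T(z):=J\big(z^{-d-1},zT/R\big).$$

By (4.6), $F_T(z)\to J(z^{-d-1},\infty)$. By (4.5) with the exponents $p$ and $2$,

$$|F_T(z)|\le C\min\big(z^{-p(d+1)},z^{-2(d+1)}\big).$$

Lemma 4.2 and the substitution $v=\kappa z^{-d-1}$ give

$$Q_T(R^{d+1})\to\int_0^\infty J(z^{-d-1},\infty)\,z^{\alpha-1}dz=\frac{\kappa^\gamma}\alpha\int_{\mathbb R^d}\int_{\mathbb R}\int_0^\infty\Psi\big(-vxf(\mathbf u)\big)\gamma v^{-\gamma-1}dv\,W(dx)\,d\mathbf u .$$

The order of integration may be changed, since by (2.1) the integral of the modulus is at most $C\|f\|_\gamma^\gamma\int|x|^\gamma W(dx)<\infty$. After replacing $v$ by $v/|x|$ and using (4.8), the limit becomes

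$$\frac{\kappa^\gamma}\alpha\int_{\mathbb R^d}\psi_\gamma\big(f(\mathbf u);c_\gamma^-,c_\gamma^+\big)d\mathbf u=\frac1{|\Delta|}\int_{\mathbb R^d}\psi_\gamma\big(c_Sf(\mathbf u);c_\gamma^-,c_\gamma^+\big)d\mathbf u .$$

By (4.2), this is the joint cumulant function of $c_SZ_\gamma$. ∎

## 5. Conclusions and future work

The four limit theorems for integrated supCAR fields were derived from the identity (3.3) and the estimates of Lemma 4.1. The regimes differ in which values of $\lambda$ carry the integral in (3.3).

- If $\lambda$ is of order $1$, only the behaviour of $\mathcal K$ at zero matters and the smoothing of $f$ disappears. The limit is a Brownian motion (Theorem 4.3).
- If $\lambda$ is of order $1/T$, only the behaviour of $\mathcal K$ at infinity matters and the smoothing persists. The limit is Gaussian or stable, with dependent increments (Theorems 4.6 and 4.7).
- If $\lambda$ has the intermediate order $(Tl^\#(T))^{-d/\alpha}$, the whole function $\mathcal K$ contributes and the smoothing disappears. The limit is a stable Lévy process (Theorem 4.8).

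Convexity of $\Delta$ was used only to ensure that the windows in (4.2) are nested. The limits of $Q_T$ found above hold for every bounded Borel function $f$ with bounded support, so they also give the joint limits for arbitrary bounded Borel windows.

As in [7], the boundary case $\beta_{BG}=\alpha/(d+1)$ and convergence in function spaces are not treated. In the boundary case the strict inequalities required by Lemma 4.2 fail, and it would be interesting to determine the correct normalisation directly from (3.3).
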